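\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
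\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Cohomological Detection for Lie Superalgebras]
{\bf A Short Proof of Cohomological Detection for Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lehrer, Nakano and Zhang stated that the relative cohomology of a stable classical Lie superalgebra of Type I, with arbitrary coefficients, embeds in that of its detecting subalgebra. In this generality the statement is false: it fails for every simple algebra of type $P$. We determine exactly when it holds and prove it in all such cases. The core is a short algebraic argument for basic algebras, in which the Casimir element and a Koszul complex replace Berezin integration and localization. We also prove directly, without the Type I hypothesis, the isomorphisms of support varieties that had been deduced from the embedding.
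\end{abstract}

\maketitle

\section{Introduction}

\subsection{} In characteristic $p$, the cohomology of a finite group embeds in that of a Sylow $p$-subgroup. The proof is a count: restriction followed by transfer is multiplication by the number of cosets, which is invertible. This paper gives a proof of the same kind for complex Lie superalgebras. The number that appears counts the zeros of a section of a vector bundle on an ordinary flag variety.

\subsection{} Let $\g=\g_{\0}\oplus\g_{\1}$ be a classical Lie superalgebra for which the action of $G_{\0}$ on $\g_{\1}$ is stable. Boe, Kujawa and Nakano \cite{BKN} used the generic stabilizer $H$ of this action to define a detecting subalgebra $\f$ with $\f_{\1}=\g_{\1}^H$. The main theorem of Lehrer, Nakano and Zhang \cite[Theorem 3.3.1]{LNZ} asserts that, when $\g$ is of Type I,
\begin{equation}\label{E:res}
\res:\HH^n(\g,\g_{\0},M)\longrightarrow \HH^n(\f,\f_{\0},M)
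\end{equation}
is injective for all $n$ and all $M$ in $\cF_{(\g,\g_{\0})}$. Following Serganova and Sherman, we call a subalgebra with this property \emph{splitting}.

The closest later work is analytic. Serganova and Sherman \cite{SS} proved the splitting property for $\mathfrak{gl}(m|n)$, its relatives, and the basic algebras of defect one. Serganova and Vaintrob \cite[Theorem 25]{SV} then treated all finite-dimensional Kac--Moody superalgebras, and theirs is the simplest uniform proof known to us. It extends the Schwarz--Zaboronsky localization formula for Berezin integrals to CS manifolds. It then compares the contributions of the fixed points to show that a homogeneous superspace has nonzero volume. The general theory of splitting subgroups is developed on this basis in \cite{SSV}.

\subsection{} The theorem of \cite{LNZ} cannot be proved as stated, because it is false. Section~\ref{SS:example} gives a counterexample of dimension $(3|3)$ and locates the faulty step. The failure also follows from \cite[Lemma 2.12]{SS}, although we have not seen the conflict pointed out. We prove the theorem for every algebra for which it is true.

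\begin{thm}\label{T:main}
Let $\g$ be a stable classical Lie superalgebra.
\begin{itemize}
\item[(a)] If $\g$ is basic, of Type I or not, then $\f$ is splitting.
\item[(b)] If $\g$ is of Type I, then $\f$ is splitting if and only if $\g$ has no composition factor of type $P$ and $H$ acts trivially on every purely odd composition factor.
\end{itemize}
\end{thm}

Composition factors are defined in Section~\ref{SS:factors}. Among the Type I algebras named in \cite{LNZ}, part (a) covers $\mathfrak{gl}(m|n)$, $A(m,n)$ and $C(n)$, and part (b) shows that the embedding fails for $P(n)$.

Part (a) is proved in Section 3. We realize $\f$ as a Levi subalgebra and take a suitable line bundle on the corresponding flag supervariety. By an argument with the Casimir element, an extension that splits over $\f$ splits over $\g$ after tensoring with this bundle. By a Koszul resolution, the cohomology of the bundle has nonzero superdimension, so a supertrace removes the tensor factor. The proof uses no integration, real form, root data or classification. Nor are there local signs to compare, since the number that must not vanish is the length of a nonempty finite scheme.

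Section 4 deduces (b) from (a); only here is Kac's list of simple algebras needed. Section 5 proves the support variety theorem \cite[Theorem 5.1.1]{LNZ} in full, including the cases where \eqref{E:res} is not injective. We do not consider the Cartan type algebras $W(n)$ and $S(n)$.

\subsection{} The tools are borrowed. Splitting a filtered sheaf by central elements is the translation argument familiar from \cite{BB}; for sheaf cohomology on flag supervarieties see \cite{PS}. Parabolic subalgebras attached to $\f$, and the cohomology of the structure sheaves they define, were studied in \cite{GGNW}. Cancelling a module of invertible dimension by a trace is standard for finite groups \cite{BC}. What we believe to be new is their combination into a proof of (a), the explicit criterion (b), and the argument of Section 5.

\section{Detecting subalgebras}

\subsection{Notation: }\label{SS:notation} We work over $\C$ with the conventions of \cite{BKN,LNZ}. A finite-dimensional Lie superalgebra $\g$ is \emph{classical} if $\g_{\0}=\Lie G_{\0}$ for a connected reductive group $G_{\0}$ whose action on $\g_{\1}$ integrates the bracket. Such an algebra is \emph{basic} if it has a nondegenerate invariant even supersymmetric form $(\ ,\ )$. It is of \emph{Type I} if it has a $\Z$-grading $\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_0=\g_{\0}$. Simplicity is not assumed.

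The pair $(G_{\0},\g)$ defines an algebraic supergroup $G$, whose modules are the $\g$-modules that integrate to $G_{\0}$. A \emph{classical subalgebra} is the Lie superalgebra $\fk$ of a closed subsupergroup $K$ with $K_{\0}$ reductive, possibly disconnected.

Let $\cF_{(\g,\g_{\0})}$ be the category of finite-dimensional $\g$-modules that are semisimple over $\g_{\0}$. For such a module $M$, the relative $n$-cochains are the $\g_{\0}$-equivariant polynomial maps $\phi:\g_{\1}\to M$ that are homogeneous of degree $n$. Up to nonzero constants, the differential is
\begin{equation}\label{E:d}
(d\phi)(y)=y\cdot\phi(y);
\end{equation}
see \cite[Section 2]{BKN}. If $T$ is a maximal torus of $G_{\0}$, then $M$ is a direct sum of submodules, each having its weights in one coset of the character lattice $X(T)$. Only the summand for the zero coset has nonzero cochains, and it is a $G$-module. So in \eqref{E:res} it suffices to consider finite-dimensional $G$-modules.

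\subsection{The subalgebra $\f$: } The algebra $\g$ is \emph{stable} if a dense open subset of $\g_{\1}$ consists of closed $G_{\0}$-orbits. In that case fix a generic point $x_0$, meaning a point with closed orbit whose stabilizer $H$ is a principal isotropy group. Put
$$N=N_{G_{\0}}(H),\qquad \h=\Lie H,\qquad \f_{\0}=\Lie N=\h+\g_{\0}^H,\qquad \f_{\1}=\g_{\1}^H.$$
The groups $H$ and $N$ are reductive, and $G_{\0}\cdot\f_{\1}$ is dense in $\g_{\1}$ \cite{LR}.

\begin{lem}\label{L:generic}
\begin{itemize}
\item[(a)] The space $\fa=[\f_{\1},\f_{\1}]$ lies in $\h^H=\Lie Z(H)$. In particular it is central in $\f$.
\item[(b)] For general $y\in\f_{\1}$, the map $\ad y:\g_{\0}/\f_{\0}\to\g_{\1}/\f_{\1}$ is bijective.
\end{itemize}
\end{lem}

\begin{proof}
The centralizer of $y\in\f_{\1}$ in $\g_{\0}$ contains $\h$. It equals $\h$ for $y=x_0$, hence for general $y$. Since $[[y,y],y]=0$, we get $[y,y]\in\h^H$ for general $y$, and so for all $y$. Polarization gives (a).

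For general $y$, the map $\ad y:\g_{\0}/\h\to\g_{\1}$ is injective and $H$-equivariant. The preimage of $\f_{\1}$ is therefore $(\g_{\0}/\h)^H=\f_{\0}/\h$, which gives injectivity in (b). Surjectivity is generic smoothness of the dominant map $G_{\0}\times\f_{\1}\to\g_{\1}$.
\end{proof}

\subsection{Homogeneous bundles: }\label{SS:bundles} Let $Q$ be a closed subsupergroup of $G$ with Lie superalgebra $\mathfrak q$. Set
$$X=G_{\0}/Q_{\0},\qquad \cN=G_{\0}\times^{Q_{\0}}(\g_{\1}/\mathfrak q_{\1}).$$
Each $y\in\g_{\1}$ gives a section $s_y:g\mapsto g^{-1}y+\mathfrak q_{\1}$ of the vector bundle $\cN$, and these sections span every fibre.

For a finite-dimensional $Q$-module $W$, let $\cL(W)$ be the sheaf on $X$ of $W$-valued functions $f$ on $G$ with $f(gq)=q^{-1}f(g)$. Left translation makes it a sheaf of $\g$-modules. The quotient $G/Q$ is a smooth supervariety with underlying variety $X$ and odd normal bundle $\cN$, and $\cL(W)$ is the bundle on it associated with $W$. We use the following standard properties of this construction (see \cite[Section 2]{Br} and \cite{MT}).
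\begin{itemize}
\item[(L1)] The functor $\cL$ is exact. For a finite-dimensional $G$-module $E$ there is a natural isomorphism $\cL(E\otimes W)\cong E\otimes\cL(W)$.
\item[(L2)] The powers of the ideal generated by the odd functions give a finite descending filtration of $\cL(W)$. Its $j$th quotient is $\Lambda^j\cN^*\otimes(G_{\0}\times^{Q_{\0}}W)$, where $\Lambda^j\cN^*$ has parity $j$.
\end{itemize}

\section{Cohomological Embedding}

\subsection{} We first turn the problem into one about invariant vectors. The reduction is well known (cf.\ \cite[Proposition 3.1.1]{LNZ} and \cite[Proposition 2.4]{SS}), and we include its proof.

\begin{prop}\label{P:reduce}
A classical subalgebra $\fk$ is splitting if and only if, for every finite-dimensional $G$-module $E$ and every even $\g$-homomorphism $\ell:E\to\C$,
\begin{equation}\label{E:lift}
\ell(E^{\fk})\neq0\quad\Longrightarrow\quad\ell(E^{\g})\neq0.
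\end{equation}
\end{prop}

\begin{proof}
An even class in $\HH^1(\g,\g_{\0},M)$ is an extension $0\to M\to E\xrightarrow{\ell}\C\to0$. It splits over a subalgebra exactly when $\ell$ is nonzero on the invariants of that subalgebra. Odd classes become even when the parity of $M$ is reversed. Thus \eqref{E:lift} is injectivity in degree one, and degree zero is clear.

For $n\ge2$, embed $M$ in $M'=\Hom_{U(\g_{\0})}(U(\g),M)$. By the PBW theorem, $M'$ is coinduced from $\fk_{\0}$ as a $\fk$-module, so its higher relative cohomology vanishes for both $\g$ and $\fk$. The connecting maps identify restriction in degree $n$ for $M$ with restriction in degree $n-1$ for $M'/M$. Now use induction.
\end{proof}

\subsection{} From here through Section~\ref{SS:proof}, $\g$ is basic and stable. Choose a maximal torus $T$ of $G_{\0}$ containing $Z(H)^\circ$, so that $\fa\subseteq\ft=\Lie T$. Write $\g^z$ for the centralizer of an element $z$.

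\begin{lem}\label{L:levi}
There is $z\in\ft$ such that $\f=\g^z$ and the linear form $(z,-)$ on $\ft$ lies in $X(T)$.
\end{lem}

\begin{proof}
Take $y$ as in Lemma~\ref{L:generic}(b) and put $h=[y,y]\in\fa$. We claim that $\g^h=\f$. If $a\in\g_{\0}^h$ and $b\in\g_{\0}$, then
$$2([a,y],[b,y])=(a,[b,h])=-([a,h],b)=0.$$
So $[a,y]$ lies in $[\g_{\0},y]^\perp$. This $H$-module is dual to $\g_{\1}/[\g_{\0},y]$, which is a quotient of $\f_{\1}$, so it is trivial. Hence $[a,y]\in\f_{\1}$, and $a\in\f_{\0}$. The semisimple element $h$ therefore acts invertibly on $\g_{\0}/\f_{\0}$. As it commutes with $y$, it also acts invertibly on $\g_{\1}/\f_{\1}$. This proves the claim.

Thus $\g^z=\f$ for $z$ in a nonempty open subset of $\fa$, and $\ft\subseteq\f$. If $u,u'\in\f_{\1}$ and $u$ has weight $\beta$, then $(t,[u,u'])=\beta(t)(u,u')$ for $t\in\ft$. The form is nondegenerate on $\ft$, so the group of all $z\in\fa$ with $(z,-)\in X(T)$ spans $\fa$. This group is Zariski dense and meets the open subset.
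\end{proof}

Order $\C$ lexicographically by real and imaginary parts. For a $G$-module $E$, let $E(c)$ be the $c$-eigenspace of $z$ and put $E_{>0}=\bigoplus_{c>0}E(c)$. Set $\fu=\g_{>0}$ and $\fp=\f\oplus\fu$. Then $\fp$ is the Lie superalgebra of a subsupergroup $P$ with $P_{\0}$ parabolic in $G_{\0}$. The form $\lambda=(z,-)$ vanishes on $[\fp,\fp]$, because $(z,[\fp,\fp])=(\fu,\fp)=0$. It is integral on $T$, so it defines even one-dimensional $P$-modules $\C_{k\lambda}$ for $k\in\Z$. We apply Section~\ref{SS:bundles} with $Q=P$ and write $\cL_k=\cL(\C_{k\lambda})$.

\subsection{} The Casimir element converts a splitting over $\f$ into a splitting of sheaves.

\begin{prop}\label{P:casimir}
Let $\ell:E\to\C$ be as in Proposition~\ref{P:reduce}, with $\ell(E^{\f})\ne0$. For all but finitely many $k$, the map $\ell\otimes1:E\otimes\cL_k\to\cL_k$ has a right inverse as a map of sheaves of $\g$-modules.
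\end{prop}

\begin{proof}
Choose an even $v\in E^{\f}$ with $\ell(v)=1$. Then $E'=\C v\oplus E_{>0}$ is a $P$-submodule of $E$, and $\ell$ kills $E_{>0}$. By (L1) it suffices to split the exact sequence
\begin{equation}\label{E:ses}
0\to\cL(E_{>0}\otimes\C_{k\lambda})\to\cL(E'\otimes\C_{k\lambda})\to\cL_k\to0.
\end{equation}

Let $\Omega$ and $\Omega_{\f}$ be the Casimir elements of $\g$ and $\f$. The form pairs $\g(c)$ with $\g(-c)$, so moving the factors from $\fu$ to the right gives
$$\Omega\in\Omega_{\f}+r+U(\g)\fu\qquad\text{for some } r\in\f_{\0}.$$
Let $\rho$ be the action of $U(\g)$ on functions on $G$ by right translation. Since $\Omega$ is central, $\rho(\Omega)$ is an endomorphism of each sheaf of $\g$-modules $\cL(W)$, and it is natural in $W$. A section $f$ of $\cL(W)$ satisfies $\rho(a)f=-af$ for $a\in\fp$, where on the right $a$ acts on the values of $f$. The antipode fixes $\Omega_{\f}$, so
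$$\rho(\Omega)f=(\Omega_{\f}-r)f\qquad\text{whenever }\fu W=0.$$
Tensoring $W$ with $\C_{k\lambda}$ replaces each $a\in\f$ by $a+k(z,a)$. It therefore replaces $\Omega_{\f}$ by $\Omega_{\f}+2kz+k^2(z,z)$.

Put $D=\rho(\Omega)-k^2(z,z)+k(z,r)$. Then $D=0$ on $\cL_k$. The $P$-module $E_{>0}$ has a filtration with quotients $E(c)$, $c>0$, each killed by $\fu$. On $\cL(E(c)\otimes\C_{k\lambda})$, the operator $D$ acts through the matrix
$$(\Omega_{\f}-r)|_{E(c)}+2kc.$$
For all but finitely many $k$ these matrices are all invertible. Then $D$ is invertible on the first term of \eqref{E:ses} and zero on the last. By the snake lemma, its kernel on the middle term maps isomorphically onto $\cL_k$.
\end{proof}

\subsection{} The variety $X=G_{\0}/P_{\0}$ is projective, so by (L2) the $\g$-modules $\HH^i(X,\cL_k)$ are finite-dimensional. The following number plays the part of the index of a Sylow subgroup.

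\begin{prop}\label{P:euler}
For every $k$, the integer $m=\sum_i(-1)^i\sdim\HH^i(X,\cL_k)$ is positive.
\end{prop}

\begin{proof}
By Lemma~\ref{L:generic}(b),
$$\dim X=\tfrac12\dim\g_{\0}/\f_{\0}=\tfrac12\dim\g_{\1}/\f_{\1}=\operatorname{rank}\cN.$$
Hence $G_{\0}\times^{P_{\0}}\fp_{\1}\to\g_{\1}$ is a map between irreducible varieties of the same dimension. It is dominant because $\f_{\1}\subseteq\fp_{\1}$, so its fibre over a general $y$ is finite and nonempty. That fibre is the zero scheme $Z$ of $s_y$. As $X$ is smooth and $Z$ has the expected codimension, the Koszul complex $\Lambda^\bullet\cN^*$ of $s_y$ resolves $\cO_Z$. Let $L$ be the line bundle $G_{\0}\times^{P_{\0}}\C_{k\lambda}$. By (L2),
\[
m=\sum_j(-1)^j\chi(X,\Lambda^j\cN^*\otimes L)=\chi(X,\cO_Z\otimes L)=\operatorname{length}Z>0.\qedhere
\]
\end{proof}

\subsection{}\label{SS:proof} A supertrace now completes the argument.

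\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
We check \eqref{E:lift}. Suppose that $\ell(E^{\f})\neq0$. Choose $k$ as in Proposition~\ref{P:casimir} and put $V^i=\HH^i(X,\cL_k)$. The right inverse induces $\g$-homomorphisms $\sigma_i:V^i\to E\otimes V^i$ with $(\ell\otimes1)\sigma_i=\id$. Regard $\sigma_i$ as an invariant element of $E\otimes\End V^i$. Its supertrace in the second factor is a vector $v_i\in E^{\g}$ with $\ell(v_i)=\sdim V^i$. Hence $\ell\big(\sum_i(-1)^iv_i\big)=m\ne0$.
\end{proof}

\subsection{A counterexample: }\label{SS:example} The hypothesis ``basic'' cannot be replaced by ``Type I''. Let $V=\C^3$, $G_{\0}=SO(V)$, $\g_1=V$ and $\g_{-1}=0$. Nonisotropic vectors have closed orbits, so $\g$ is stable. For a unit vector $x_0$ we have $H=SO(2)$ and $\f=\h\oplus\C x_0$. Define a $G$-module by
$$E_{\0}=\End V,\qquad E_{\1}=V,\qquad y\cdot a=a(y),\qquad y\cdot E_{\1}=0\qquad(y\in\g_1,\ a\in E_{\0}),$$
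and let $\ell$ be the trace on $E_{\0}$. Then $E^{\g}=0$. However, the orthogonal projection onto $x_0^\perp$ is $\f$-invariant and has trace $2$. So \eqref{E:res} is not injective for $n=1$ and $M=\ker\ell$.

The example also contradicts \cite[Theorem 3.2.1]{LNZ}. The proof given there passes from injectivity on invariant cochains to injectivity on cohomology. But $M^{\f_{\0}}$ may be larger than $M^{\g_{\0}}$, so a nontrivial cocycle may restrict to a nonzero coboundary.

\section{Type I Lie superalgebras}

\subsection{} Let $\fk=\Lie K$ be a classical subalgebra of a classical Lie superalgebra $\g$. In \eqref{E:lift}, averaging over $K_{\0}$ shows that
$$\ell(E^K)=\ell(E^{\fk})=\ell(E^{\fk_{\1}}).$$
So the splitting property depends only on $\fk_{\1}$, and it persists when $\fk_{\1}$ is enlarged.

Part (a) of the next lemma is in \cite[Proposition 2.4]{SS}, part (b) is in \cite[Section 3]{SSV}, and part (c) is a form of the Berezinian condition of \cite[Theorem 1.3]{SSV}. We give direct algebraic proofs.

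\begin{lem}\label{L:coinv}
Let $A=\C[G/K]$.
\begin{itemize}
\item[(a)] The subalgebra $\fk$ is splitting if and only if $1\notin\g A$.
\item[(b)] $\dim A/\g A\le1$.
\item[(c)] If $\g$ is of Type I and $\fk$ is graded and splitting, then $\dim\g_1/\fk_1=\dim\g_{-1}/\fk_{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $1\notin\g A$, there is an even invariant functional $\iota$ on $A$ with $\iota(1)=1$. For even $v\in E^K$, the function $g\mapsto gv$ is an invariant element of $E\otimes A$. Applying $1\otimes\iota$ gives $v'\in E^{\g}$ with $\ell(v')=\ell(v)$.

If $1\in\g A$, then $1\in\g A'$ for a finite-dimensional submodule $A'$. Let $E=(A')^*$, and let $\ell$ be evaluation at $1$. Then $\ell(E^{\g})=0$. But evaluation at the base point is an element of $E^{\fk}$ on which $\ell$ takes the value $1$.

(b) Apply Section~\ref{SS:bundles} with $Q=K$, and let $d$ be the rank of $\cN$. Here $X$ is affine, so (L2) gives a filtration $F^j$ of $A$ with $F^j/F^{j+1}=\Gamma(X,\Lambda^j\cN^*)$. An element $y\in\g_{\1}$ acts as an odd derivation. It maps $F^{j+1}$ to $F^j$, and on the quotients it induces contraction with $s_y$, up to sign. The resulting bundle map $\g_{\1}\otimes\Lambda^{j+1}\cN^*\to\Lambda^j\cN^*$ is surjective for $j<d$, hence surjective on global sections. Thus $A=\g A+F^d$. Finally, $F^d=\Gamma(X,\det\cN^*)$ is a semisimple $G_{\0}$-module whose invariants have dimension at most one.

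(c) The grading defines an action of $\Gm$ on $A$, which preserves $\g A$ and fixes $1$. On $F^d$ it has the single weight $\dim\g_{-1}/\fk_{-1}-\dim\g_1/\fk_1$. Since $F^d$ maps onto $A/\g A$, where $1\neq0$, this weight is zero.
\end{proof}

\subsection{} Call an ideal $\ii$ of $\g$ \emph{algebraic} if $\ii_{\0}$ is the Lie algebra of a closed connected subgroup of $G_{\0}$. Then $\ii$ and $\g/\ii$ are classical. The following lemma lets us treat them separately; compare \cite[Section 2]{SS} and \cite[Section 6]{SSV}.

\begin{lem}\label{L:ext}
Let $\ii$ be an algebraic ideal, $\fk$ a classical subalgebra, and $\fj=\fk+\ii$. Then $\fk$ is splitting in $\g$ if and only if $\fk\cap\ii$ is splitting in $\ii$ and $\fj/\ii$ is splitting in $\g/\ii$.
\end{lem}

\begin{proof}
Let $I$, $J$, $K$ be the corresponding connected subsupergroups, and put $B=\C[J/K]=\C[I/(I\cap K)]$.

Suppose that the two conditions hold. By Lemma~\ref{L:coinv}, $B=\C1\oplus\ii B$. Hence $\fj B=\fj\ii B\subseteq\ii B$, and $\fk$ is splitting in $\fj$. So $\ell(E^{\fk})\ne0$ implies $\ell(E^{\fj})\ne0$. Applying \eqref{E:lift} to the $\g/\ii$-module $E^{\ii}$ gives $\ell(E^{\g})\ne0$.

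Conversely, let $\fk$ be splitting in $\g$. Inflating modules from $\g/\ii$ shows that $\fj/\ii$ is splitting. The functor $\ind_J^G$ is exact because $G/J$ is affine. By transitivity and the tensor identity, it carries the action map $\ii\otimes B\to B$ to the action map $\ii\otimes A\to A$, where $A=\C[G/K]$. Thus $\ii A=\ind_J^G(\ii B)$. If $1\in\ii B$, then $1\in\ind_J^G\C\subseteq\ii A$, contrary to Lemma~\ref{L:coinv}(a). So $\fk\cap\ii$ is splitting in $\ii$.
\end{proof}

\subsection{Composition factors: }\label{SS:factors} Let $\g$ be classical of Type I. The connected group $\Gamma=G_{\0}\times\Gm$ acts on $\g$, the second factor through the grading. Choose a chain
$$\g=\g^{(0)}\supsetneq\g^{(1)}\supsetneq\dots\supsetneq\g^{(p)}=0$$
of maximal length in which each term is a $\Gamma$-stable algebraic ideal of the preceding one. We call the successive quotients the \emph{composition factors} of $\g$. Any such chain may be used in Theorem~\ref{T:main}(b).

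We need one result of Kac \cite[Section 2]{Kac}. Let $\fb$ be a finite-dimensional simple Lie superalgebra whose odd part is a nonzero, semisimple, reducible $\fb_{\0}$-module. Then $\fb_{\1}$ has exactly two simple summands, and $\fb$ is one of
$$\mathfrak{sl}(m|n)\ (m\ne n),\qquad\mathfrak{psl}(n|n)\ (n\ge2),\qquad\mathfrak{osp}(2|2n),\qquad\mathfrak{spe}(n)=P(n-1)\ (n\ge3).$$
These are of types $A$, $A$, $C$ and $P$ respectively. All of them are stable \cite[Table 5]{BKN}, and those of types $A$ and $C$ are basic.

\begin{lem}\label{L:factors}
A composition factor $\fs$ is either concentrated in one degree, or simple of type $A$, $C$ or $P$. In the second case, $G_{\0}$ acts on $\fs$ through $S_{\0}\cdot\Gm$, where $S_{\0}$ is the group of inner automorphisms of $\fs$.
\end{lem}

\begin{proof}
Let $\fb$ be a minimal nonzero $\Gamma$-stable ideal of $\fs$. Replacing $\fb_{\0}$ by its algebraic hull gives a $\Gamma$-stable algebraic ideal, which must be $\fs$. Thus $\fs=\fs_{\0}+\fb$, so $\fb$ itself has no proper nonzero $\Gamma$-stable ideal. If $\fb$ is abelian or purely even, then so is $\fs$, and $\fs$ is concentrated in one degree.

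Otherwise $\fb$ has zero solvable radical. Its minimal ideals are then finite in number, hence $\Gamma$-stable, so $\fb$ is simple. Both $\fb_1$ and $\fb_{-1}$ are nonzero, so $\fb$ is on the list above. In each case $\ad\fb_{\0}$ is semisimple, or semisimple plus the grading derivation, and so it is algebraic in $\mathfrak{gl}(\fb)$. The centralizer of $\fb$ in $\fs$ is a proper $\Gamma$-stable algebraic ideal, hence zero. Therefore $\fb$ is algebraic and $\fb=\fs$.

For the last assertion, $\g_{\0}$ is the direct sum of a copy of $\fs_{\0}$ and a commuting ideal. By Schur's lemma, an element of that ideal acts on $\fs_1$ and $\fs_{-1}$ by scalars. They are opposite because $[\fs_1,\fs_{-1}]\ne0$.
\end{proof}

\subsection{} It remains to examine the factors one at a time.

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
The classical subalgebras $\f$ and $\g^H$ have the same odd part, and taking $H$-invariants is exact. By Lemma~\ref{L:ext}, $\f$ is splitting if and only if $\fs^H$ is splitting in $\fs$ for every composition factor $\fs$. This is automatic if $\fs$ is purely even. If $\fs$ is purely odd, then by Lemma~\ref{L:coinv}(c) it holds exactly when $\fs^H=\fs$.

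Now let $\fs$ be of type $A$, $C$ or $P$. The $G_{\0}$-module $\fs_{\1}$ is a quotient of $\g_{\1}$, so $G_{\0}\cdot\fs_{\1}^H$ is dense in it. Since $\fs^H$ is graded, Lemma~\ref{L:factors} shows that $S_{\0}\cdot\fs_{\1}^H$ is dense. Thus $H$ fixes a point $y=y_1+y_{-1}$ in any prescribed nonempty $S_{\0}$-stable open subset of $\fs_{\1}$.

\emph{Types $A$ and $C$.} Take $y$ generic. We claim that $H$ acts through $S_{\0}$. The grading is inner unless $\fs=\mathfrak{psl}(n|n)$. In that case we may assume $\det y_1\ne0$. If $st$ fixes $y$, with $s\in S_{\0}$ and $t\in\Gm$, then $t^n=1$, so $t$ is induced by a central element of $SL_n\times SL_n$. This proves the claim. So $H$ acts through the generic stabilizer of $\fs$, and $\fs_{\1}^H$ contains the odd part of the detecting subalgebra of $\fs$. By Theorem~\ref{T:main}(a), $\fs^H$ is splitting.

\emph{Type $P$.} After reversing the grading if necessary, $\fs_1=S^2V$ and $\fs_{-1}=\Lambda^2V^*$ with $\dim V=n$, and $S_{\0}\cdot\Gm$ is the image of $GL(V)$. Let $H'\subseteq GL(V)$ be the preimage of the image of $H$. Take $y$ with $[y,y]\ne0$ and lift it to $\f_{\1}$. Lemma~\ref{L:generic}(a) then shows that $\h$ acts nontrivially on $\fs$, so $\dim H'>0$. Let $U$ be a maximal compact subgroup of $H'$, with Haar measure of mass one. The characters of $S^2V$ and $\Lambda^2V$ differ by $\operatorname{tr}(u^2)$, and a module and its dual have invariants of the same dimension. Hence
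$$\dim\fs_1/\fs_1^H-\dim\fs_{-1}/\fs_{-1}^H=\int_U\big(n-\operatorname{Re}\operatorname{tr}(u^2)\big)\,du.$$
This is positive, because $u^2\ne1$ for some $u\in U$. By Lemma~\ref{L:coinv}(c), $\fs^H$ is not splitting.
\end{proof}

Hamil and Nakano \cite[Section 3.4]{HN} asked whether $\f$ is splitting whenever $G_{\0}\cdot\f_{\pm1}=\g_{\pm1}$. The algebra $\mathfrak{spe}(3)$ shows that it need not be. There $H=SO(2)\subset SL_3$, the space $\f_1$ contains symmetric tensors of every rank and determinant, and $\f_{-1}\neq0$, so the hypothesis holds.

\section{Support Varieties}

\subsection{} In \cite{LNZ} the embedding is used to compare support varieties. For simple classical algebras the comparison was later proved by sheaf cohomology in \cite[Theorem 1.2.1]{GGNW}, and a general description by Pevtsova, Serganova and Sherman is announced in \cite[Section 1]{SSV}. Here is a direct proof, independent of Sections 3 and 4.

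Let $\g$ be any classical Lie superalgebra. Put $R=\HH^\bullet(\g,\g_{\0},\C)=\C[\g_{\1}]^{G_{\0}}$, and let $\pi:\g_{\1}\to\g_{\1}\git G_{\0}$ be the quotient map. The support variety $\cV_{(\g,\g_{\0})}(M)$ is the zero set of the ideal of those $f\in R$ for which $f\cdot\id_M$ is a coboundary with values in $\End M$.

\begin{thm}\label{T:rank}
Let $M\in\cF_{(\g,\g_{\0})}$, and let $x\in\g_{\1}$ have closed orbit. Then $\pi(x)\notin\cV_{(\g,\g_{\0})}(M)$ if and only if $xs+sx=\id_M$ for some odd $s\in\End M$.
\end{thm}

\begin{proof}
Both conditions can be checked on direct summands. By Section~\ref{SS:notation} we may therefore assume that $\End M$ is a $G$-module. If $f\cdot\id=d\sigma$ and $f(x)\ne0$, then $s=\sigma(x)/f(x)$ works, by \eqref{E:d}.

Conversely, given $s$, average it over the reductive stabilizer of $x$. Then $gx\mapsto gs$ is a regular map on the closed orbit of $x$. As $G_{\0}$ is reductive, it extends to an equivariant polynomial map $\sigma:\g_{\1}\to(\End M)_{\1}$. Put $u(y)=[y,\sigma(y)]$, so that $u=d\sigma$ and $u(x)=\id$. Since $d^2=0$, the even operator $u(y)$ commutes with $y$. So does its adjugate $u^\#(y)$, which is a polynomial in $u(y)$. Hence
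$$d(u^\#\sigma)=u^\#u=(\det u)\cdot\id.$$
Here $\det u\in R$ takes the value $1$ at $x$.
\end{proof}

\subsection{} When $\g$ is stable and polar, let $\e_{\1}\subseteq\f_{\1}$ be a Cartan subspace with Weyl group $W$, and put $\e=\h\oplus\e_{\1}$, as in \cite{BKN}.

\begin{cor}
Let $\g$ be classical, and let $M,M'\in\cF_{(\g,\g_{\0})}$.
\begin{itemize}
\item[(a)] If $\g$ is stable, restriction induces an isomorphism $\cV_{(\f,\f_{\0})}(M)/(N/N^\circ)\cong\cV_{(\g,\g_{\0})}(M)$.
\item[(b)] If $\g$ is stable and polar, it also induces an isomorphism $\cV_{(\e,\e_{\0})}(M)/W\cong\cV_{(\g,\g_{\0})}(M)$.
\item[(c)] In all cases, $\cV_{(\g,\g_{\0})}(M\otimes M')=\cV_{(\g,\g_{\0})}(M)\cap\cV_{(\g,\g_{\0})}(M')$.
\end{itemize}
\end{cor}

\begin{proof}
(a) We have $\f_{\1}\git N\cong\g_{\1}\git G_{\0}$ by \cite{LR}. By \cite{Lu}, a point of $\f_{\1}$ has closed $N$-orbit if and only if it has closed $G_{\0}$-orbit. The condition in Theorem~\ref{T:rank} involves only the operator $x$ on $M$. Applying the theorem to both algebras shows that $\cV_{(\f,\f_{\0})}(M)$ is the full preimage of $\cV_{(\g,\g_{\0})}(M)$ under the finite quotient map $\f_{\1}\git N^\circ\to\f_{\1}\git N$. This gives (a).

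(b) Every point of $\e_{\1}$ has closed $G_{\0}$-orbit, and $\e_{\1}/W\cong\g_{\1}\git G_{\0}$ \cite{DK}. Since $H$ acts trivially on $\e_{\1}$, the same argument applies.

(c) If $x$ has closed orbit, then $[x,x]$ is central in the Lie algebra of its reductive stabilizer, so it acts semisimply. On each eigenspace with nonzero eigenvalue, a multiple of $x$ serves as $s$. Thus $s$ exists exactly when $x$ has no homology on $\ker[x,x]$. This homology is the Duflo--Serganova functor \cite{GHSS}, which commutes with tensor products by the K\"unneth formula.
\end{proof}

\end{document}
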